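\documentclass{article}

\usepackage{fullpage}
\usepackage{lmodern}
\usepackage{amsmath, amssymb}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\paragraph{#1:}}{\hfill$\square$\medskip}

\newcommand{\Cost}{\mathit{Cost}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\up}[1]{\lceil #1 \rceil}

\title{Reallocating Facilities on the Line by Rounding Up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In $K$-\emph{facility reallocation}, $K$ facilities move on the real line over $T$ stages, and we minimize the distance they travel plus the distances from $n$ agents to their nearest facilities. Fotakis et al.\ (2019) solved the problem in polynomial time by showing that a deterministic rounding of any optimal solution of the natural LP loses nothing. We give a short, self-contained proof of their theorem. We record only the number of facilities to the left of each point and the rank of the facility that serves each agent. The cost then depends on differences of these numbers, and rounding all of them up preserves optimality. The same argument shows that the facilities need only use positions from the input, which the original proof takes from earlier work.
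\end{abstract}

\section{Introduction}

Facility Location asks where a few facilities should stand in order to be close to their users. When the users move, the facilities may have to follow, and good service must be weighed against the cost of relocation. On the real line this tradeoff can be optimized exactly. The purpose of this paper is to give an elementary reason why.

\smallskip\noindent\textbf{Model and Motivation.}
The $K$-\emph{facility reallocation problem} is due to de Keijzer and Wojtczak~\cite{KW}. At each of $T$ stages, the facilities may be moved at a price equal to the distance traveled, and then each of $n$ agents pays its distance to the nearest facility. The dynamic program of~\cite{KW} takes time exponential in $K$. Fotakis, Kavouras, Kostopanagiotis, Lazos, Skoulakis and Zarifis~\cite{F+} obtained a polynomial time algorithm. It solves an LP relaxation and, at every stage, puts facility $k$ where the fractional facility mass, summed from the left, first exceeds $k-1$. Their main theorem \cite[Theorem~3.1]{F+} says that the result costs exactly as much as the fractional optimum.

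The proof in~\cite{F+} starts from a discretization lemma of~\cite{KW}. It takes a common denominator $N$ of the fractional solution and splits every node into $KN$ copies. Two exchange arguments show that facility mass moves in an order-preserving way and that each agent uses consecutive copies. The fractional cost is then shown to be the average cost of $N$ integral solutions, and one of these is traced back to the original nodes.

\smallskip\noindent\textbf{Contribution.}
We prove the same theorem, for the same LP, the same rounding rule and every optimal fractional solution, without any of these steps. The key is to give each agent one extra number $r$, the \emph{rank} of the facility that serves it. If $g$ facilities lie to the left of a point, then whether the agent's connection passes over that point is decided by comparing $g$ with $r$. This leads to a piecewise linear function $\Psi$ of the counts and ranks, and to three short lemmas.
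\begin{itemize}
\item Every solution, fractional or not, costs at least $\min\Psi$ (Lemma~\ref{l:lower}).
\item Integer counts and ranks describe a solution of cost at most $\Psi$ (Lemma~\ref{l:upper}).
\item A minimizer of $\Psi$ is still a minimizer after rounding up (Lemma~\ref{l:ceil}).
\end{itemize}
The first lemma also covers solutions that use arbitrary real positions, so no separate discretization argument is needed. The only outside result we use is an LP solver, for the running time.

\smallskip\noindent\textbf{Related Work.}
The closest earlier work, besides~\cite{F+}, is that of Dehghani et al.~\cite{D+} on the stochastic $K$-server problem. Their non-adaptive strategies minimize a weighted version of our objective. They round an LP on the line without loss by reading the cumulative mass at unit steps from a random offset, a method they attribute to T\"urko\u{g}lu~\cite{Tu}. This is a continuous form of the averaging in~\cite{F+}. It needs no copies of nodes, but it still compares a whole family of solutions with the fractional one, and it works on a given finite set of positions. Hajiaghayi et al.~\cite{H+} prove that the static fault-tolerant $K$-median LP on a path has an integral optimum, by rewriting it around an optimal solution so that it becomes totally unimodular. Bampis et al.~\cite{BEK} solve the multistage versions of minimum cut and other monotone problems.

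Two of our ingredients are classical. Measuring transport on the line by the mass that passes each point is the standard formula for the one-dimensional Wasserstein distance~\cite{V}. Lemma~\ref{l:ceil} is a case of the integrality of dual network flow problems~\cite{AHO} and of $L^\natural$-convex minimization~\cite{M}; we prove it directly. What we add is the formulation by counts and ranks, which we have not seen used for this problem.

The paper~\cite{F+} also gives an online algorithm for $K=2$. That is a separate result, which we do not revisit. Coester, Huang and Mitzenmacher~\cite{CHM} have since given a deterministic $O(K)$-competitive algorithm on the line for every $K$.

\section{Problem Definition and Preliminaries}

\begin{definition}[$K$-Facility Reallocation Problem]
An instance consists of initial facility positions $x_1^0\le\dots\le x_K^0$ and agent positions $\alpha_i^t$, for $1\le i\le n$ and $1\le t\le T$, all in $\mathbb R$. A \emph{solution} $x$ chooses a position $x_k^t\in\mathbb R$ for each facility $k$ and each stage $t\ge1$. The aim is to minimize
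\[
\Cost(x)=\sum_{t=1}^T\bigg[\sum_{k=1}^K|x_k^t-x_k^{t-1}|+\sum_{i=1}^n\min_{k}|\alpha_i^t-x_k^t|\bigg].
\]
\end{definition}

Let $V=\{p_1<\dots<p_M\}$ be the set of all positions $x_k^0$ and $\alpha_i^t$, so that $M\le nT+K$. For $j<M$, \emph{gap} $j$ is the interval $[p_j,p_{j+1})$. A pair of points $v,w$ \emph{crosses} $u\in\mathbb R$ if exactly one of $v,w$ is at most $u$. Thus $|v-w|$ is the length of the set of points that the pair crosses. We write $a^+=\max(a,0)$, and $\up{z}$ for the vector $z$ with every coordinate rounded up.

\section{Polynomial Time Algorithm}

We first recall the linear program and the algorithm of~\cite{F+}, and then give the new analysis.

\subsection{Formulating the Linear Program}

Let $W\supseteq V$ be a finite set of allowed positions. At stage $t$, the variable $f_{kv}^t$ is the fraction of facility $k$ located at $v\in W$, and $c_v^t=\sum_k f_{kv}^t$ is the total facility mass at $v$. The fraction of facility $k$ that moves from $v$ to $w$ is $S_{kvw}^t$, and the fraction of agent $i$ served at $v$ is $y_{iv}^t$. The values $f_{kv}^0$ are constants, equal to $1$ if $v=x_k^0$ and to $0$ otherwise. The program $\LP(W)$ is
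\begin{align*}
\text{minimize}\quad&\sum_{t=1}^T\bigg[\sum_{k,v,w}|v-w|\,S_{kvw}^t+\sum_{i,v}|\alpha_i^t-v|\,y_{iv}^t\bigg]\\
\text{subject to}\quad&\sum_v f_{kv}^t=1,\qquad \sum_w S_{kvw}^t=f_{kv}^{t-1},\qquad \sum_v S_{kvw}^t=f_{kw}^t,\\
&\sum_v y_{iv}^t=1,\qquad y_{iv}^t\le c_v^t,\qquad f,S,y\ge0,
\end{align*}
with the constraints imposed for all $t\ge1$ and all values of the free indices. Up to notation, $\LP(V)$ is the relaxation solved in~\cite{F+}. Let $Z^*$ be its optimal value.

A solution $x$ whose positions all lie in $W$ gives a $0/1$ feasible point of $\LP(W)$ with objective value $\Cost(x)$: record the positions and the moves, and assign each agent to a nearest facility. In particular, every solution with positions in $V$ costs at least $Z^*$.

\subsection{Rounding the Fractional Solution}

\begin{algorithm}[ht]
\DontPrintSemicolon
Compute any optimal solution of $\LP(V)$.\;
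For each stage $t\ge1$ and each facility $k$, let $x_k^t$ be the leftmost $p\in V$ with $\sum_{v\le p}c_v^t>k-1$.\;
\caption{The rounding algorithm of~\cite{F+}}\label{alg}
\end{algorithm}

The inequality in Algorithm~\ref{alg} is strict, as in \cite[Lemma~3.6]{F+}, which specifies the rule analyzed there. (The pseudocode in~\cite{F+} prints a weak inequality, which would not determine the position.)

\begin{theorem}[Fotakis et al.~\cite{F+}]\label{t:main}
The output $x$ of Algorithm~\ref{alg} satisfies $\Cost(x)=Z^*$, and no solution on the real line has smaller cost.
\end{theorem}

The constraint matrix of $\LP(V)$ has polynomial size and entries in $\{0,\pm1\}$. Tardos~\cite{Ta} showed that an LP with such entries can be solved with a number of arithmetic operations polynomial in the dimensions of its matrix. Hence Theorem~\ref{t:main} gives an exact algorithm whose number of operations is polynomial in $n$, $T$ and $K$.

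We prove the theorem in the next two subsections. Section~\ref{s:count} relates costs to counts and ranks, and Section~\ref{s:ceil} rounds them.

\subsection{Counting the Traffic Across a Gap}\label{s:count}

Think of $g_j^t$ as the number of facilities at or to the left of $p_j$ at stage $t$, and of $r_i^t$ as the rank, from the left, of the facility that serves agent $i$. The initial counts $g_j^0=|\{k:x_k^0\le p_j\}|$ are integer constants.

\begin{definition}
A \emph{profile} is a real vector $z=(g_j^t,r_i^t)_{t\ge1}$ such that, for all $t$ and $i$,
\begin{equation}\label{e:profile}
0\le g_1^t\le\dots\le g_M^t=K,\qquad 1\le r_i^t\le K.
\end{equation}
Its \emph{value} is $\Psi(z)=\sum_{j<M}(p_{j+1}-p_j)\,\psi_j(z)$, where
\begin{equation}\label{e:psi}
\psi_j(z)=\sum_{t=1}^T\bigg[\,|g_j^t-g_j^{t-1}|+\sum_{i:\,\alpha_i^t>p_j}(g_j^t-r_i^t+1)^++\sum_{i:\,\alpha_i^t\le p_j}(r_i^t-g_j^t)^+\bigg].
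\end{equation}
Its \emph{rounding} $x(z)$ is the solution in which $x_k^t$ is the leftmost $p_j$ with $g_j^t>k-1$.
\end{definition}

The three terms of~\eqref{e:psi} account for the facilities that move across gap $j$, the agents that connect across it to the left, and the agents that connect across it to the right.

\begin{lemma}\label{l:lower}
For every feasible point of $\LP(W)$, with objective value $Z$, there is a profile $z$ with $\Psi(z)\le Z$. If $W=V$, we can take $g_j^t=\sum_{v\le p_j}c_v^t$.
\end{lemma}

\begin{proof}
Let the \emph{traffic} $\tau(u)$ be the sum of all $S_{kvw}^t$ such that $v,w$ crosses $u$ and all $y_{iv}^t$ such that $\alpha_i^t,v$ crosses $u$. Then $Z=\int\tau(u)\,du$. The function $\tau$ takes finitely many values, so in each gap $j$ we can pick a point $u_j$ of least traffic. If $W=V$, then $\tau$ is constant on each gap and we pick $u_j=p_j$. Define
\[
g_j^t=\sum_{v\le u_j}c_v^t\quad(j<M),\qquad g_M^t=K,\qquad r_i^t=1+D_i^t(\alpha_i^t),\quad\text{where}\quad D_i^t(u)=\sum_{v\le u}(c_v^t-y_{iv}^t).
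\]
Since $y_{iv}^t\le c_v^t$, the function $D_i^t$ is nondecreasing, from $0$ to $K-1$. So $z=(g,r)$ is a profile. The formula for $g_j^t$ also holds at $t=0$, because the initial positions lie in $V$.

We bound the contributions to $\tau(u_j)$ at stage $t$. Note that $\alpha_i^t>u_j$ if and only if $\alpha_i^t>p_j$.
\begin{itemize}
\item The facility mass on $(-\infty,u_j]$ changes from $g_j^{t-1}$ to $g_j^t$, so the moves contribute at least $|g_j^t-g_j^{t-1}|$.
\item An agent with $\alpha_i^t>u_j$ contributes $\sum_{v\le u_j}y_{iv}^t=g_j^t-D_i^t(u_j)\ge g_j^t-r_i^t+1$.
\item An agent with $\alpha_i^t\le u_j$ contributes $1-\sum_{v\le u_j}y_{iv}^t=1+D_i^t(u_j)-g_j^t\ge r_i^t-g_j^t$.
\end{itemize}
All contributions are nonnegative, so $\psi_j(z)\le\tau(u_j)$. Hence $\Psi(z)\le\sum_{j<M}(p_{j+1}-p_j)\,\tau(u_j)\le Z$.
\end{proof}

In the other direction, integer counts and ranks can be taken literally.

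\begin{lemma}\label{l:upper}
Every profile $z$ satisfies $\Cost(x(z))\le\Psi(\up z)$.
\end{lemma}

\begin{proof}
In $x(z)$, the facilities at or to the left of $p_j$ at stage $t$ are exactly $1,\dots,\up{g_j^t}$. This also holds at $t=0$. So exactly $|\up{g_j^t}-\up{g_j^{t-1}}|$ facilities cross gap $j$ at stage $t$. Connect agent $i$ to facility $\up{r_i^t}$, which is no cheaper than connecting it to the nearest one. If $\alpha_i^t>p_j$, this connection crosses gap $j$ only when $\up{r_i^t}\le\up{g_j^t}$. If $\alpha_i^t\le p_j$, it crosses only when $\up{r_i^t}>\up{g_j^t}$. In either case, a crossing makes the agent's term in $\psi_j(\up z)$ at least $1$. Thus gap $j$ is crossed at most $\psi_j(\up z)$ times in all. Multiplying by the length of the gap and summing over $j$ proves the claim.
\end{proof}

\subsection{Rounding Up a Minimizer}\label{s:ceil}

The profiles form a nonempty compact set, so $\Psi$ attains a minimum $\mu$ on them. The next lemma holds because rounding up never reverses a comparison: for an integer $m$,
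\begin{equation}\label{e:ceil}
a+m\ge b\quad\Longrightarrow\quad\up a+m\ge\up b.
\end{equation}

\begin{lemma}\label{l:ceil}
If $z$ is a profile with $\Psi(z)=\mu$, then $\Psi(\up z)=\mu$.
\end{lemma}

\begin{proof}
Write each constraint in~\eqref{e:profile} as $L\ge0$ or $L=0$, and each term in~\eqref{e:psi} as $|L|$ or $L^+$. Each of these finitely many functions $L$ has the form $a-b+m$, where $m$ is an integer and each of $a,b$ is a coordinate or $0$. Say that a vector $z'$ \emph{agrees} with $z$ if, for every such $L$,
\[
L(z)\ge0\ \Rightarrow\ L(z')\ge0\qquad\text{and}\qquad L(z)\le0\ \Rightarrow\ L(z')\le0.
\]
The vectors that agree with $z$ are profiles, and on them $\Psi$ coincides with a single affine function.

By~\eqref{e:ceil}, $\up z$ agrees with $z$. So does $z'=z+\varepsilon(z-\up z)$ for small $\varepsilon>0$. Indeed, a nonzero $L(z)$ keeps its sign by continuity, and $L(z)=0$ forces $L(\up z)=0$ and hence $L(z')=0$. Therefore
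\[
\mu\le\Psi(z')=\mu+\varepsilon\big(\mu-\Psi(\up z)\big).
\]
So the profile $\up z$ has value at most $\mu$, and thus exactly $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $z$ be any profile of value $\mu$. The solution $x(z)$ has its positions in $V$, so Lemmas~\ref{l:upper}, \ref{l:ceil} and~\ref{l:lower}, in this order, give
\[
Z^*\le\Cost(x(z))\le\Psi(\up z)=\mu\le Z^*.
\]
Hence $\mu=Z^*$, and the rounding of every minimizer of $\Psi$ costs exactly $Z^*$.

Now apply Lemma~\ref{l:lower} to the fractional optimum chosen by Algorithm~\ref{alg}. It gives a profile with $g_j^t=\sum_{v\le p_j}c_v^t$ and value at most $Z^*=\mu$. This profile is a minimizer, and its rounding is the output $x$ of the algorithm. So $\Cost(x)=Z^*$.

Finally, any solution $x'$ on the real line gives a feasible point of $\LP(W)$ of value $\Cost(x')$, where $W$ consists of $V$ and the positions used by $x'$. By Lemma~\ref{l:lower}, $\Cost(x')\ge\mu=\Cost(x)$.
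\end{proof}

\begin{remark}
The proof shows that one may also minimize $\Psi$ directly and output $x(z)$. With one auxiliary variable per term of~\eqref{e:psi}, this is a linear program with $O(nTM)$ variables and constraints, whereas $\LP(V)$ has more than $KTM^2$ variables.
\end{remark}

\section{Open Problems}

The function $\Psi$ has $O(nTM)$ terms, which can be quadratic in the size of the input, but these terms are highly structured. We do not know whether $\Psi$ can be minimized in time nearly linear in $nT+K$. It is also natural to ask whether the problem can be solved exactly in polynomial time on trees when $K$ is part of the input. There the facilities in each subtree can still be counted, but they have no left-to-right order, and we do not know what should replace the rank.

\end{document}
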